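\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\mk}{MK}
\DeclareMathOperator{\lm}{L}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\renewcommand{\S}{\mathbb{S}}
\numberwithin{equation}{section}

\begin{document}
\title{Sliced optimal transport: how far is it from geodesic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p>1$ and $n\geq 2$, the sliced Monge--Kantorovich metrics on $\mathcal P_p(\R^n)$ are known not to be geodesic. We prove that no bi-Lipschitz change of metric can repair this: none of these spaces, including the sliced and max-sliced Wasserstein spaces, is bi-Lipschitz equivalent to \emph{any} length space. Already for measures on a ball, the length of a shortest curve can exceed the distance between its endpoints by a negative power of that distance. We also show that this loss is free of the curse of dimensionality. The length is at most $C_p$ times the distance to the power $1/p$, in every dimension. For the max-sliced metric the power improves to $\frac{p^2+p+1}{p(2p+1)}$, which we prove to be the optimal dimension-free exponent. For the other sliced metrics we determine that exponent within a factor smaller than two.
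\end{abstract}
\maketitle

\section{Introduction}
Throughout, $n\geq 2$, $1<p<\infty$, $1\leq q\leq\infty$ and $p':=p/(p-1)$. Let $\mathcal P_p(\R^n)$ be the set of Borel probability measures on $\R^n$ with finite $p$th moment, and let $\mk_p^{\R^n}$ be the classical $p$-Monge--Kantorovich metric on it. Let $\mathcal P(B)$ consist of the probability measures supported in the closed unit ball $B$. We write $\sigma$ for the uniform probability measure on $\S^{n-1}$, and $\mu^\omega$ for the image of $\mu$ under $R^\omega(x):=\langle x,\omega\rangle$. Kitagawa and Takatsu \cite{KT} introduced the \emph{sliced $(p,q)$-Monge--Kantorovich metric}
\[
 \mk_{p,q}(\mu,\nu):=\bigl\|\omega\mapsto \mk_p^{\R}(\mu^\omega,\nu^\omega)\bigr\|_{L^q(\sigma)}.
\]
It is the sliced Wasserstein metric when $q=p$, and the max-sliced one when $q=\infty$.

They showed that $\mk_{p,q}$ is not geodesic, and concluded that it cannot directly replace $\mk_p^{\R^n}$ when geodesics matter. This leaves open whether the defect is only a matter of constants. A circle with its chordal metric is not geodesic either, yet arcs exceed chords by a factor of at most $\pi/2$. If sliced spaces behaved in this way, one could pass to an equivalent geodesic metric at a constant loss. In this paper we show that they do not, and we measure by how much they fail.

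\begin{definition}
A \emph{curve} is a continuous map $\rho:[0,1]\to(\mathcal P_p(\R^n),\mk_{p,q})$. Its \emph{length} is the supremum of $\sum_i\mk_{p,q}(\rho_{u_{i-1}},\rho_{u_i})$ over all partitions $(u_i)$ of $[0,1]$. The \emph{intrinsic metric} $\lm_{p,q}(\mu,\nu)$ is the infimum of the lengths of curves from $\mu$ to $\nu$. We set
\[
 \alpha(p,q,n):=\sup\bigl\{\alpha\geq 0 \bigm| \lm_{p,q}\leq C\mk_{p,q}^{\alpha}\text{ on }\mathcal P(B)\text{ for some }C<\infty\bigr\},
\]
and
\[
 \alpha_p:=\frac{p^2+p+1}{p(2p+1)}=\frac1p+\frac{p-1}{2p+1}.
\]
\end{definition}

Below, a constant depends only on its subscripts.

\begin{main}
Let $1<p<\infty$, $1\leq q\leq\infty$ and $n\geq2$. Then:
\begin{enumerate}
\item\label{geo} $\lm_{p,q}$ is a complete geodesic metric on $\mathcal P_p(\R^n)$, and it induces the same topology as $\mk_p^{\R^n}$.
\item\label{holder} On $\mathcal P(B)$ we have
\[
 \lm_{p,q}\leq C_p\mk_{p,q}^{1/p},\qquad \lm_{p,\infty}\leq C_p\mk_{p,\infty}^{\alpha_p}.
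\]
\item\label{sample} If $q<\infty$, $\mu\in\mathcal P(B)$, and $\mu_N$ is the empirical measure of $N$ independent samples from $\mu$, then $\mathbb E\lm_{p,q}(\mu,\mu_N)\leq C_{p,q}N^{-1/(2p)}$.
\item\label{not} $(\mathcal P_p(\R^n),\mk_{p,q})$ is \emph{not} bi-Lipschitz equivalent to any length space, and neither is any subset containing $\mathcal P(B)$. In fact $\alpha(p,q,n)<1$, with
\[
 \alpha(p,q,n)\leq
 \begin{dcases}
 1-\Bigl(1-\frac1p\Bigr)^2\frac{n-1}{n-1+q},& q<\infty,\\
 1-\frac{p-1}{p(3p+2)},& q=\infty.
 \end{dcases}
\]
\item\label{sharp} The exponent $\alpha_p$ is optimal in high dimension:
\[
 \alpha_p\leq\alpha(p,\infty,n)\leq\alpha_p+\frac{C_p}{n}.
\]
For $q<\infty$,
\[
 \frac1p\leq\alpha(p,q,n)\leq\min\Bigl\{\frac{2p-1}{p^2},\frac{p}{2p-1}\Bigr\}+\frac{C_{p,q}}{n}.
\]
\end{enumerate}
\end{main}

\begin{remark}
Since $\mk_p^{\R^n}$ is geodesic, \eqref{not} contains, for $p>1$, both negative results of \cite{KT}: the sliced metrics are neither geodesic nor equivalent to the classical one. Our standing assumptions cannot be dropped, because $\mk_{p,q}$ is geodesic when $p=1$ or $n=1$ \cite{KT}.
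\end{remark}

\begin{remark}
Every length metric that dominates $\mk_{p,q}$ also dominates $\lm_{p,q}$. So \eqref{holder}, \eqref{not} and \eqref{sharp} measure the smallest possible price of restoring geodesics. For $p=2$, the best exponent valid in all dimensions is exactly $7/10$ for the max-sliced metric, and it lies in $[1/2,2/3]$ for the sliced Wasserstein metric. We do not determine its exact value for finite $q$, nor $\alpha(p,q,n)$ for a fixed $n$.

By \eqref{sample}, there is no statistical price in the worst case. Indeed, for $\mu=(\delta_0+\delta_{e_1})/2$, already $\mathbb E\mk_{p,q}(\mu,\mu_N)$ has order $N^{-1/(2p)}$.
\end{remark}

\subsection*{Literature}
Sliced distances originate in \cite{RPDB}. Their comparison with the \emph{classical} metric began with Bonnotte \cite{Bon} and is now well understood on a ball. The case $p=1$ is treated by Bobkov and G\"otze \cite{BG}, by Carlier, Figalli, M\'erigot and Wang \cite{CFMW}, and by Niles-Weed and Shkrob \cite{NWS}. Zighem \cite{Z} found the sharp exponents for all $p$, for both the sliced and the max-sliced metric. These exponents tend to zero as $n\to\infty$, in contrast with those in \eqref{holder}.

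The closest work on the \emph{intrinsic} metric is that of Park and Slep\v cev \cite{PS}, for $p=q=2$. They introduced $\lm_{2,2}$, proved that it has geodesics, and showed that it differs from $\mk_{2,2}$. Part \eqref{geo} is a routine extension of their existence result, included for completeness. They also proved that the two metrics \emph{are} comparable in two regimes: near a density bounded above and below, and near a discrete measure. Part \eqref{not} shows that no such comparison holds in general. Finally, they obtained the sampling rate $\sqrt{\log N/N}$ in $\lm_{2,2}$ under assumptions on $\mu$, whereas \eqref{sample} concerns every measure on the ball. Hopper \cite{H} studied explicit sliced geodesics and their relation to the classical metric. We know of no earlier result that decides whether $\lm_{p,q}/\mk_{p,q}$ is bounded.

We borrow three ideas. Estimating transport along a linear interpolation by a weighted negative Sobolev norm is standard; see \cite{Pey,PS}. Relaying mass cheaply along a chain of points is the device of Andoni, Naor and Neiman \cite{ANN}. Parallel layers whose moments cancel, and which are therefore almost invisible from most directions, appear in \cite{CFMW}.

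Our lower bounds rest on the following observation. One-dimensional transport can jump over a gap in the support. A curve has to place mass inside the gap, and the less it places there, the slower the crossing. We construct measures for which any mass placed in such a gap is exposed, at a high cost, to \emph{other} directions.

\section{Proofs of main results}
We abbreviate $W:=\mk_p^\R$ and write $F_\beta$ for the distribution function of a measure $\beta$ on $\R$. When $\mu$ and $\nu$ are understood, we put $f_\omega:=F_{\mu^\omega}-F_{\nu^\omega}$. Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$ and $\gtrsim$ are positive and depend only on $p$, $q$ and $n$.

\begin{theorem}[{\cite[Main Theorem, Lemmas 2.2 and 2.3, Proposition 2.6]{KT}}]\label{KT}
The metric $\mk_{p,q}$ is complete and weakly lower semicontinuous. It is at most $\mk_p^{\R^n}$, and it induces the same topology. The function $\omega\mapsto W(\mu^\omega,\nu^\omega)$ is continuous.
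\end{theorem}

Three lemmas will be used repeatedly. The first gives upper bounds.

\begin{lemma}\label{conduct}
Let $\beta_0,\beta_1\in\mathcal P_p(\R)$ both dominate $g(t)\,dt$, where $g\geq0$. Then, with $0/0=0$,
\[
 W(\beta_0,\beta_1)^p\leq\int_\R\frac{|F_{\beta_0}-F_{\beta_1}|^p}{g^{p-1}}\,dt.
\]
\end{lemma}
\begin{proof}
Assume that the right side is finite. The measures $\beta_u:=(1-u)\beta_0+u\beta_1$ solve the continuity equation with momentum $(F_{\beta_0}-F_{\beta_1})\,dt$. Since $\beta_u\geq g\,dt$, the corresponding velocity $v_u$ has $\|v_u\|_{L^p(\beta_u)}^p$ bounded by the right side. By \cite[Theorem 8.3.1]{AGS}, $W(\beta_0,\beta_1)\leq\int_0^1\|v_u\|_{L^p(\beta_u)}\,du$.
\end{proof}

The second says that a short curve keeps little mass in the gaps. For a compact set $S\subset\R^n$, put
\[
 D_\omega(x):=\dist\bigl(\langle x,\omega\rangle,R^\omega(S)\bigr),\qquad D(x):=\int D_\omega(x)\,d\sigma(\omega).
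\]

\begin{lemma}\label{detect}
Let $\rho$ be a curve of length $\ell$ such that $\rho_0$ is supported in $S$. Then $\|D\|_{L^p(\rho_u)}\leq\ell$ for all $u$. If $q=\infty$, then also $\|D_\omega\|_{L^p(\rho_u)}\leq\ell$ for all $u$ and $\omega$.
\end{lemma}
\begin{proof}
Clearly $\|D_\omega\|_{L^p(\rho_u)}\leq W(\rho_0^\omega,\rho_u^\omega)$, which gives the second claim. Integrate in $\omega$, and use Minkowski's inequality and $\mk_{p,1}\leq\mk_{p,q}$, to get the first.
\end{proof}

The third says that crossing a nearly empty set is slow. Given $\mu,\nu$ and $m,a>0$, call a pair $(\omega,U)$ \emph{crossed} if $U\subset\R$ is a finite union of disjoint bounded open intervals of total length at least $a$, and either $f_\omega\geq m$ on $U$ or $f_\omega\leq-m$ on $U$.

\begin{lemma}\label{flux}
Let $\rho$ be a curve from $\mu$ to $\nu$ of length $\ell<\infty$, and let $\tau>0$.
\begin{enumerate}
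\item[(a)] Let $q<\infty$ and let $\Omega\subset\S^{n-1}$ be a Borel set. Suppose that for each $\omega\in\Omega$ there is a crossed pair $(\omega,U_\omega)$ with $\rho_u^\omega(U_\omega)\leq\tau$ for all $u$. Then
\[
 \ell\geq\tfrac13\,ma\,\tau^{-1/p'}\sigma(\Omega)^{1/q}.
\]
\item[(b)] Let $q=\infty$. Suppose that there are $K$ crossed pairs $(\omega_j,U_j)$ with $\frac1K\sum_j\rho_u^{\omega_j}(U_j)\leq\tau$ for all $u$. Then $\ell\geq\frac13ma\,\tau^{-1/p'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a crossed pair $(\omega,U)$. Let $\phi'$ be the indicator function of the middle thirds of the intervals of $U$, and let $3\xi$ be the shortest length of these intervals. Then $|\int\phi\,d(\mu^\omega-\nu^\omega)|\geq ma/3$. Moreover,
\[
 |\phi(s)-\phi(t)|\leq|s-t|\,1_U(s)+\xi^{1-p}|s-t|^p,
\]
because $\phi(s)=\phi(t)$ whenever $s\notin U$ and $|s-t|<\xi$. Take a dyadic partition $(u_i)$ of $[0,1]$, and put $W_i(\omega):=W(\rho_{u_{i-1}}^\omega,\rho_{u_i}^\omega)$. Integrating against optimal couplings and using H\"older's inequality, we obtain
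\begin{equation}\label{step}
 \frac{ma}3\leq\sum_iW_i(\omega)\,\rho_{u_{i-1}}^\omega(U)^{1/p'}+\xi^{1-p}\sum_iW_i(\omega)^p.
\end{equation}
As the partition is refined, $\sum_iW_i(\omega)$ increases to a limit $\ell(\omega)$. By Theorem \ref{KT}, $\max_iW_i(\omega)\to0$. Hence the last term of \eqref{step} tends to zero whenever $\ell(\omega)<\infty$.

In case (a) this gives $\ell(\omega)\geq\frac13ma\,\tau^{-1/p'}$ on $\Omega$. On the other hand, $\|\ell(\cdot)\|_{L^q(\sigma)}\leq\ell$ by Minkowski's inequality and monotone convergence.

In case (b) we have $W_i(\omega_j)\leq\mk_{p,\infty}(\rho_{u_{i-1}},\rho_{u_i})$. Average \eqref{step} over $j$, and use the concavity of $t\mapsto t^{1/p'}$.
\end{proof}

\subsection{Geodesics}
\begin{proof}[Proof of Main Theorem \eqref{geo}]
Classical geodesics show that $\mk_{p,q}\leq\lm_{p,q}\leq\mk_p^{\R^n}$. The statements on topology and completeness therefore follow from Theorem \ref{KT}.

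For $\beta\in\mathcal P_p(\R^n)$, the function $N(v):=\|\langle\cdot,v\rangle\|_{L^p(\beta)}$ is a seminorm. If its maximum on the sphere is attained at $\omega_0$, then $N(\omega)\geq N(\omega_0)|\langle\omega,\omega_0\rangle|$. Thus $\mk_{p,q}(\delta_0,\beta)\gtrsim N(\omega_0)$, and $\mk_{p,q}$-bounded sets have bounded $p$th moments.

Now take a minimizing sequence of constant speed curves from $\mu$ to $\nu$. A subsequence converges weakly at all rational times, with limits in $\mathcal P_p(\R^n)$. By lower semicontinuity the limit is $\lm_{p,q}(\mu,\nu)$-Lipschitz for $\mk_{p,q}$, and by completeness it extends to $[0,1]$. The extension is a geodesic for $\lm_{p,q}$.
\end{proof}

\subsection{H\"older bounds and sampling}
In this subsection $C$ and the constants in $\lesssim$ depend only on $p$. Let $Z:=\sqrt{2E}\,G$, where $E$ is a standard exponential variable and $G$ is an independent standard Gaussian vector in $\R^n$. Each $\langle Z,\omega\rangle$ has characteristic function $(1+t^2)^{-1}$, so its density is $\lambda_1$, where $\lambda_a(t):=\frac1{2a}e^{-|t|/a}$. Let $\gamma$ be the law of $4pZ$.

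We also note that for any random vectors $X$ and $X'$, the laws of $(1-u)X+uX'$ form a curve, which gives
\begin{equation}\label{line}
 \lm_{p,q}(\operatorname{law}X,\operatorname{law}X')\leq\sup_\omega\bigl(\mathbb E|\langle X-X',\omega\rangle|^p\bigr)^{1/p}.
\end{equation}

\begin{proof}[Proof of Main Theorem \eqref{holder}]
Let $\mu\neq\nu$ be in $\mathcal P(B)$. Fix $r\in(0,2]$, $\tau\in(0,1/2]$ and an integer $J\geq1$. Let $\kappa$ be the average of the laws of $2^{-j}rZ$ over $0\leq j<J$. Its projections have density $k:=\frac1J\sum_j\lambda_{2^{-j}r}$. Put
\[
 \tilde\mu:=(1-\tau)\mu*\kappa+\tau\gamma,\qquad \tilde\nu:=(1-\tau)\nu*\kappa+\tau\gamma.
\]
By \eqref{line}, $\lm_{p,q}(\mu,\tilde\mu)+\lm_{p,q}(\nu,\tilde\nu)\lesssim rJ^{-1/p}+\tau^{1/p}$.

Let $\rho_u:=(1-u)\tilde\mu+u\tilde\nu$. For $u<v<1$, both $\rho_u^\omega$ and $\rho_v^\omega$ dominate $(1-v)g_\omega\,dt$, where $g_\omega:=\frac12\mu^\omega*k+\tau\lambda_{4p}$. Lemma \ref{conduct} gives
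\[
 W(\rho_u^\omega,\rho_v^\omega)\leq(v-u)(1-v)^{-1/p'}A(\omega),\qquad A(\omega)^p:=\int\frac{|f_\omega*k|^p}{g_\omega^{p-1}}.
\]
Hence $\lm_{p,q}(\tilde\mu,\tilde\nu)\leq p\|A\|_{L^q(\sigma)}$.

Fix $\omega$. Let $w:=W(\mu^\omega,\nu^\omega)$, and let $\pi$ be an optimal coupling. Write $[s,t]$ for the interval between $s$ and $t$. Then $|f_\omega|\leq f_1+f_2$, where $f_1$ and $f_2$ are the integrals of $1_{[s,t]}\,d\pi(s,t)$ over $\{|s-t|\leq r\}$ and $\{|s-t|>r\}$ respectively.

\smallskip\noindent\textbf{(Short jumps):}
Suppose that $0<d:=|s-t|\leq r$, and let $a$ be the smallest of the scales $2^{-j}r$, $j<J$, that is at least $d$. For a scale $b\geq d$ we have $\lambda_b*1_{[s,t]}(x)\leq ed\,\lambda_b(x-s)$. If there is a scale $b<d$, then $a<2d$ and
\[
 \lambda_b*1_{[s,t]}(x)\leq e^{-\dist(x,[s,t])/a}\leq 4ed\,\lambda_a(x-s).
\]
So $k*1_{[s,t]}(x)\lesssim d\,k_d(x-s)$, where $k_d:=k+\lambda_a$ satisfies $k_d\leq2Jk$ and $\int k_d=2$. By H\"older's inequality,
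\[
 (f_1*k)(x)^p\lesssim\bigl(J\,\mu^\omega*k(x)\bigr)^{p-1}\int_{\{0<d\leq r\}}d^p\,k_d(x-s)\,d\pi(s,t).
\]
Therefore $\int(f_1*k)^pg_\omega^{1-p}\lesssim J^{p-1}w^p$.

\smallskip\noindent\textbf{(Long jumps):}
The function $f_2$ is supported in $[-1,1]$, and satisfies $f_2\leq w^pr^{-p}$ and $\int f_2\leq w^pr^{1-p}$. Also $\lambda_{4p}(x)^{1-p}\lesssim e^{|x|/4}$ and $\int k(x)e^{|x|/4}\,dx\leq2$. By Jensen's inequality,
\[
 \int\frac{(f_2*k)^p}{g_\omega^{p-1}}\lesssim\tau^{1-p}\int f_2^p\leq\tau^{1-p}w^{p^2}r^{1-p^2}.
\]
If $r=2$, then $f_2=0$.

\smallskip
Let $\delta:=\mk_{p,q}(\mu,\nu)$. Since $\lm_{p,q}\leq2$ on $\mathcal P(B)$, we may assume $\delta\leq1$. Taking $r=2$, $J=\lceil1/\delta\rceil$ and $\tau=\delta/2$ gives
\[
 \lm_{p,q}(\mu,\nu)\lesssim J^{-1/p}+\tau^{1/p}+J^{1/p'}\delta\lesssim\delta^{1/p}.
\]
If $q=\infty$, then $w\leq\delta$ for all $\omega$, so
\[
 \lm_{p,\infty}(\mu,\nu)\lesssim rJ^{-1/p}+J^{1/p'}\delta+\tau^{1/p}+\tau^{-1/p'}\delta^pr^{(1-p^2)/p}.
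\]
Take $r=\delta^{p/(2p+1)}$, $J=\lceil r/\delta\rceil$ and $\tau=r^{p-1}\delta/2$. Each of the four terms is then $\lesssim r^{1/p'}\delta^{1/p}=\delta^{\alpha_p}$.
\end{proof}

\begin{proof}[Proof of Main Theorem \eqref{sample}]
Put $\nu=\mu_N$ and
\[
 \Delta:=\bigl\|\omega\mapsto\|f_\omega\|_{L^p(\R)}\bigr\|_{L^q(\sigma)}\leq2.
\]
Join $(1-\tau)\mu+\tau\gamma$ to $(1-\tau)\nu+\tau\gamma$ linearly. Since $f_\omega$ is supported in $[-1,1]$, Lemma \ref{conduct} and \eqref{line} give $\lm_{p,q}(\mu,\nu)\lesssim\tau^{1/p}+\tau^{-1/p'}\Delta$. With $\tau=\Delta/4$, this is $\lesssim\Delta^{1/p}$.

Each $f_\omega(t)$ is an average of $N$ independent centered variables bounded by $1$. Its $L^{\max\{p,q\}}$ norm is thus at most $C_{p,q}N^{-1/2}$. Hence $\mathbb E\Delta\leq C_{p,q}N^{-1/2}$, and Jensen's inequality finishes the proof.
\end{proof}

\subsection{No equivalent length metric}
Suppose that a subset containing $\mathcal P(B)$ were bi-Lipschitz equivalent to a length space. Pulling back almost minimal curves would give $\lm_{p,q}\leq C\mk_{p,q}$ on $\mathcal P(B)$. So for \eqref{not} it suffices to prove the two bounds on $\alpha(p,q,n)$.

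Here and below, we construct pairs of measures in a fixed ball with $\mk_{p,q}\lesssim\varepsilon^{a}$ and $\lm_{p,q}\gtrsim\varepsilon^{b}$ for arbitrarily small $\varepsilon$. After a dilation, this gives $\alpha(p,q,n)\leq b/a$.

\begin{proof}[Proof of Main Theorem \eqref{not} for $q<\infty$]
We build a union of segments and two measures on it. The measures will differ across one thin family of hyperplanes that miss the set, and across no others. Every point of these hyperplanes will lie in a gap for a set of directions of measure $\gtrsim1$.

Let $\one:=(1,\dots,1)$, $h(y):=\langle y,\one\rangle$, $H:=\{h=0\}$ and $g_j(y):=y_j+1+2h(y)$. For nonempty $I\subset\{1,\dots,n\}$, define the open convex set
\begin{multline*}
 V_I:=\{y\mid y_i>n-1\text{ for }i\in I,\ \ y_i<0\text{ for }i\notin I,\\
 h(y)>0,\ \ g_j(y)>0\text{ for all }j\}.
\end{multline*}
It contains $b_I:=4n\one_I-\one$, where $\one_I:=\sum_{i\in I}e_i$. Put $b_\emptyset:=-\one/(4n)$. The following relations are immediate from the definitions.
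\begin{itemize}
\item[(R1)] Let $\emptyset\neq I\subset I'$ and $\theta:=1/(32n^2)$. For a fixed large $T$, we have $b_{I'}+T\one_I\in V_{I'}$ and $(1-\theta)b_\emptyset+\theta(b_{I'}+T\one_I)\in V_I$.
\item[(R2)] For nonempty $I$ and $I'$, we have $(b_I+b_{I'})/2\in V_{I\cup I'}$.
\item[(R3)] For distinct $i,j,l$, the points $b_{\{l\}}\pm2n(e_i-e_j)$ lie in $V_{\{l,i\}}$ and $V_{\{l,j\}}$ respectively. Their midpoint is $b_{\{l\}}$.
\end{itemize}

For $I\neq\emptyset$, let $S_I^0$ be the union of the segments from $b_I$ to the finitely many points of $V_I$ named in (R1)--(R3). When $I=\{i\}$, add the segment from $b_I$ to $P_i:=ne_i-\one$. Let $S_\emptyset^0$ be the segment from $b_\emptyset$ to $P_0:=0$. We call these last $n+1$ segments \emph{spikes}. Their tips $P_0,\dots,P_n$ lie in $H$, and $S^0_{\{i\}}\setminus\{P_i\}\subset V_{\{i\}}$. On $S^0:=\bigcup_IS_I^0$ we have $g_j\geq0$, with equality only at the points $P_i$ with $i\notin\{0,j\}$.

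For small $r>0$, let $S_I$ be obtained from $S_I^0$ by deleting the part of each spike at distance less than $r$ from its tip. Put $S:=\bigcup_IS_I$. Each $S_I$ is connected. We have $h\leq-r$ on $S_\emptyset$, and $h\geq r$ on the rest of $S$. Let $\beta$ be the average of the uniform probability measures on the segments forming $S$. For small $m>0$, set
\[
 \mu:=(1-2m)\beta+m(\delta_{b_\emptyset}+\delta_{b_{\{1,2\}}}),\qquad
 \nu:=(1-2m)\beta+m(\delta_{b_{\{1\}}}+\delta_{b_{\{2\}}}).
\]

\smallskip\noindent\textbf{Claim 1.} \emph{A hyperplane that misses $S$ either separates $S_\emptyset$ from all the other $S_I$, or bounds half-spaces of equal $\mu$- and $\nu$-measure.}

\noindent\emph{Proof of Claim 1.}
Each $S_I$ lies on one side of the hyperplane. Let $\mathcal N$ be the family of those $I$ for which $S_I$ is on the side of $S_\emptyset$. By (R2), $\mathcal N$ is closed under unions, and by (R1) it is closed under taking subsets. So $\mathcal N$ consists of all subsets of some $I_0$.

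If $I_0=\emptyset$, the first alternative holds. Otherwise take $l\in I_0$. If two distinct indices $i,j$ were missing from $I_0$, then $\{l,i\},\{l,j\}\notin\mathcal N$, and (R3) would give $\{l\}\notin\mathcal N$. Hence at most one index is missing from $I_0$. The second alternative then follows from the formulas for $\mu$ and $\nu$. \hfill$\diamondsuit$

\smallskip\noindent\textbf{Claim 2.} $\mk_{p,q}(\mu,\nu)\lesssim m+m^{1/p}b$, \emph{where} $b:=r^{1+(n-1)/q}$.

\noindent\emph{Proof of Claim 2.}
For every $\omega$, the measure $\beta^\omega$ dominates $c\,dt$ on $R^\omega(S)$, and $|f_\omega|\leq2m$. If $f_\omega$ vanishes off $R^\omega(S)$, then Lemma \ref{conduct} gives $W(\mu^\omega,\nu^\omega)\lesssim m$.

Otherwise, by Claim 1, there is exactly one gap of $R^\omega(S)$ on which $f_\omega\neq0$. It separates the interval $R^\omega(S_\emptyset)$ from the rest. After replacing $\omega$ by $-\omega$ if necessary, this forces $\langle P_i,\omega\rangle\geq-2r$ for $1\leq i\leq n$. Since $\sum_iP_i=0$, we get $|\langle P_i,\omega\rangle|\lesssim r$. The $P_i$ span $H$, so $\omega$ lies within $Cr$ of $\pm\one/\sqrt n$. These directions have measure $\lesssim r^{n-1}$, and the gap has length $\lesssim r$.

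For such $\omega$, move the atom of $\mu^\omega$ at $\langle b_\emptyset,\omega\rangle$ to the near end of the gap. Then move it across the gap, and finally pass from the resulting measure to $\nu^\omega$. The first and third steps cost $\lesssim m$ by Lemma \ref{conduct}. The second costs $\lesssim m^{1/p}r$. Taking the $L^q(\sigma)$ norm proves the claim. \hfill$\diamondsuit$

\smallskip\noindent\textbf{Claim 3.} $D(y)\gtrsim r$ \emph{for all} $y\in H$.

\noindent\emph{Proof of Claim 3.}
First let $y\in H$ be different from the tips. If some $y_j<-1$, then the hyperplane $\{g_j=g_j(y)\}$ misses $S^0$. Otherwise the largest coordinate $y_i$ lies in $(0,n-1)$, and the hyperplane $\{x_i=y_i\}$ misses $S^0$. In both cases nearby hyperplanes through $y$ also miss $S^0$. So the function $D^0$ associated with $S^0$ is positive at $y$. It is continuous, it tends to infinity with $|y|$, and $D\geq D^0$. It therefore remains to treat fixed small neighborhoods of the tips.

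Let $P$ be a tip and let $w\in H$ be a unit vector. We choose an affine function $g$ with the following properties: $g(P)=0$, $g$ has no other zero on $S^0$, $g$ is positive on the rest of the spike of $P$, and $g(P+w)<0$.
\begin{itemize}
\item If $P=P_0$, choose $i$ with $w_i>0$ and take $g(x)=-x_i$.
\item If $P=P_i$ with $i\geq1$ and $w_i<0$, take $g(x)=x_i-(n-1)$.
\item If $P=P_i$ with $i\geq1$ and $w_i\geq0$, choose $j\neq i$ with $w_j<0$ and take $g=g_j+\sum_{l\neq i}g_l$. Here $g(P+w)=w_j-w_i<0$.
\end{itemize}
These properties persist under small changes of $w$ and of the linear part of $g$. Hence there are an open set of directions $\omega$ and a constant $c$ such that
\[
 D_\omega(P+tw')\geq c(r+t)
\]
for $0\leq t\leq c$ and all $w'$ near $w$. Compactness of the unit sphere of $H$ now gives $D\gtrsim r$ in a fixed neighborhood of $P$ in $H$. \hfill$\diamondsuit$

\smallskip
Fix a small constant $c_1$. Let $\Omega:=\{\omega\mid|\omega-\one/\sqrt n|<c_1r\}$ and $U:=(-c_1r,c_1r)$. For $\omega\in\Omega$ we have $f_\omega=m$ on $U$. Suppose that $\langle y,\omega\rangle\in U$. Then $\dist(y,H)\leq c_1r(1+|y|)$. Since $D$ is $1$-Lipschitz and $D(y)\geq1$ for $|y|\geq C$, Claim 3 gives $D(y)\gtrsim r$ if $c_1$ is small enough.

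Along any curve from $\mu$ to $\nu$ of length $\ell$, Lemma \ref{detect} therefore gives $\rho_u^\omega(U)\lesssim(\ell/r)^p$. By Lemma \ref{flux}(a), $\ell\gtrsim mb\,(r/\ell)^{p-1}$, that is, $\ell^p\gtrsim mb\,r^{p-1}$. Choose $m=b^{p'}$ and recall that $r=b^{q/(n-1+q)}$. Then
\[
 \mk_{p,q}(\mu,\nu)\lesssim b^{p'},\qquad \lm_{p,q}(\mu,\nu)\gtrsim b^{(p'+1)/p}\,r^{1/p'}.
\]
Hence
\begin{equation}\label{first}
 \alpha(p,q,n)\leq\frac{2p-1}{p^2}+\Bigl(1-\frac1p\Bigr)^2\frac{q}{n-1+q},
\end{equation}
which is the stated bound.
\end{proof}

For $q=\infty$ it does not help to make the family of relevant directions thin. We use many directions instead.

\begin{proof}[Proof of Main Theorem \eqref{not} for $q=\infty$]
Our measures lie in the plane of the first two coordinates, and we suppress the other coordinates. Let $K$ be a large integer, and put
\[
 d:=K^{-3},\qquad s:=K^{-2},\qquad h:=K^{-1/p'},
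\]
so that $(sh)^p=sd^{p-1}=Kd^p$. Let $m:=1/(2K^3+2)$, and let $\beta$ give mass $m$ to each point $(jd,0)$ with $j\in\Z$, $|j|\leq K^3$. Set
\[
 \mu:=\beta+m\delta_{(0,h)},\qquad \nu:=\beta+m\delta_{(s,h)},
\]
and let $S$ be the support of $\mu+\nu$.

It suffices to bound $W(\mu^\omega,\nu^\omega)$ for unit vectors $\omega=(\omega_1,\omega_2)$ in the plane. If $|\omega_1|<2h$, moving the extra atom directly gives $W^p\leq m(2hs)^p$. Otherwise both extra atoms project into the convex hull of the support of $\beta^\omega$. We can then relay the mass along the atoms of $\beta^\omega$, in at most $K+2$ steps of length at most $d$. Thus
\[
 \mk_{p,\infty}(\mu,\nu)^p\lesssim msd^{p-1}.
\]

For $0\leq j<K$, let $t_j:=js/h\in[0,1]$ and $L_j(x):=x_1+t_jx_2$. Under $L_j$, the extra atoms are sent to $js$ and $js+s$. Let $U_j$ be the union of those intervals $(ld+d/4,ld+3d/4)$, $l\in\Z$, that are contained in $(js+s/3,js+2s/3)$. After normalizing $L_j$, these are crossed pairs with $a\gtrsim s$.

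Suppose that $L_j(x)\in U_j$. Then
\begin{equation}\label{slab}
 x_1+t_j(x_2-h)\in(s/3,2s/3).
\end{equation}
We distinguish three cases.
\begin{itemize}
\item If $|x_2-h|\leq sh/100$, then $x_1\in(s/4,3s/4)$. The form $x_2+hx_1/4$ maps $S$ into $[-h/4,h/4]\cup\{h,h+sh/4\}$, and it maps $x$ to a point at distance at least $sh/20$ from this set. So $D_{\omega_*}(x)\gtrsim sh$, where $\omega_*$ is the direction of this form.
\item If $|x_2-h|>sh/100$ and $|x_2|\geq h/2$, then $D_{e_2}(x)\geq sh/100$.
\item If $|x_2|<h/2$, then \eqref{slab} holds for at most one $j$, since its left side changes by more than $s/2$ when $j$ increases by one. Moreover, either $D_{e_2}(x)=|x_2|\geq d/8$, or $D_{e_1}(x)\geq\dist(x_1,d\Z)\geq d/8$.
\end{itemize}
Since $(sh)^p=Kd^p$, it follows that for all $x$,
\[
 \frac1K\sum_j1_{U_j}(L_j(x))\lesssim\frac{D_{e_1}(x)^p+D_{e_2}(x)^p+D_{\omega_*}(x)^p}{Kd^p}.
\]
Along a curve of length $\ell$, Lemma \ref{detect} lets us apply Lemma \ref{flux}(b) with $\tau=C\ell^p/(Kd^p)$. This gives $\ell^p\gtrsim msd^{p-1}K^{1/p'}$. Since $msd^{p-1}$ has order $K^{-3p-2}$, we conclude that $\alpha(p,\infty,n)\leq1-\frac1{p'(3p+2)}$.
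\end{proof}

\subsection{Optimality in high dimension}
The lower bounds on $\alpha$ in \eqref{sharp} follow from \eqref{holder}. For the upper bounds we may assume that $n$ is large, by adjusting the constants.

\begin{proof}[Proof of Main Theorem \eqref{sharp} for $q=\infty$]
Let $k:=\lfloor n/2\rfloor$, and assume $k\geq3(p+1)$. We work in $(\R^2)^k\subset\R^n$ and write $x=(x_1,\dots,x_k)$ with $x_i\in\R^2$; a remaining coordinate plays no role. For a large integer $M$, put
\[
 K:=M^k,\qquad r:=K^{-1/(p+1)}\leq M^{-3},\qquad \xi:=\frac1{kM^2},\qquad Q:=\lfloor\xi/r\rfloor.
\]
Let $u_j\in\R^2$, $j\in\Z_M$, be equally spaced unit vectors, and let $u_j^\perp$ be their rotations by $\pi/2$. Consider the segments
\[
 \Sigma_{j,t}:=\{(1+t)u_j+vu_j^\perp\mid|v|\leq1/(2M)\},\qquad 0\leq t\leq\xi.
\]
If $u_j$ and $u_{j'}$ make an angle $\varphi\in[2\pi/M,\pi]$, then on $\Sigma_{j',t}$,
\begin{equation}\label{exposed}
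 \langle\cdot,u_j\rangle-1\leq\xi-\frac{2\varphi^2}{\pi^2}+\frac{\varphi}{2M}\leq-\frac3{M^2}.
\end{equation}

For each $\mathbf j\in\Z_M^k$ we shall choose an offset $t_{\mathbf j}\in\{0,r,\dots,(Q-1)r\}$. Define
\[
 L_{\mathbf j}(x):=\sum_{i=1}^k(\langle x_i,u_{j_i}\rangle-1),\qquad
 T_{\mathbf j}:=\{x\mid L_{\mathbf j}(x)-t_{\mathbf j}\in(r/3,2r/3)\}.
\]

\smallskip\noindent\textbf{Claim 1.} \emph{The offsets can be chosen so that every point lies in at most $2K/Q$ of the slabs $T_{\mathbf j}$.}

\noindent\emph{Proof of Claim 1.}
Choose the offsets independently and uniformly. A fixed point lies in each slab with probability at most $1/Q$. By Chernoff's bound, it lies in more than $2K/Q$ slabs with probability at most $e^{-K/(3Q)}\leq e^{-M^2/3}$. The $2KQ$ hyperplanes that bound all possible slabs cut $\R^{2k}$ into $\lesssim(KQ)^{2k}$ faces. This number is polynomial in $M$, so a union bound proves the claim. \hfill$\diamondsuit$

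\smallskip
For $\epsilon\in\{0,1\}^k$, consider the uniform probability measure on
\[
 \Sigma_{j_1,\,t_{\mathbf j}+\epsilon_1r}\times\Sigma_{j_2,\,\epsilon_2r}\times\dots\times\Sigma_{j_k,\,\epsilon_kr}.
\]
Let $\mu_{\mathbf j}$ be the average of these measures over the $\epsilon$ with $\sum_i\epsilon_i$ even, and $\nu_{\mathbf j}$ their average over the others. Set
\[
 \mu:=\frac1K\sum_{\mathbf j}\mu_{\mathbf j},\qquad \nu:=\frac1K\sum_{\mathbf j}\nu_{\mathbf j},
\]
and let $S$ be the support of $\mu+\nu$.

\smallskip\noindent\textbf{Claim 2.} $\mk_{p,\infty}(\mu,\nu)^p\lesssim Mr^p/K$.

\noindent\emph{Proof of Claim 2.}
Fix $\omega=(\omega_1,\dots,\omega_k)$. Let $\theta_{i,j}\in[0,1]$ be the total variation distance between the images under $\langle\cdot,\omega_i\rangle$ of the uniform measures on $\Sigma_{j,0}$ and $\Sigma_{j,r}$. It vanishes if $\omega_i=0$. Otherwise $|\langle u_j^\perp,\omega_i\rangle|\geq2|\omega_i|/M$ for all but at most two indices $j$. For such $j$, the two images are uniform on intervals of length at least $2|\omega_i|/M^2$, and they differ by a shift of at most $r|\omega_i|$. Hence
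\[
 \sum_j\theta_{i,j}\leq2+rM^3/2\leq3.
\]

Now fix $\mathbf j$. Let $\beta_0$ and $\beta_1$ be the projections of the two possible first factors; they differ by a shift of at most $r$. Let $E$ and $O$ be the projections of the even and odd averages of the products of the last $k-1$ factors. Then
\[
 \mu_{\mathbf j}^\omega=\tfrac12(\beta_0*E+\beta_1*O),\qquad \nu_{\mathbf j}^\omega=\tfrac12(\beta_1*E+\beta_0*O).
\]
The measure $E-O$ is $2^{2-k}$ times the convolution of the $k-1$ differences of projected factors. So the total variation distance between $E$ and $O$ is at most $\prod_{i\geq2}\theta_{i,j_i}$. Leave the part coming from $E\wedge O$ in place, and shift the rest. This gives
\[
 W(\mu_{\mathbf j}^\omega,\nu_{\mathbf j}^\omega)^p\leq r^p\prod_{i\geq2}\theta_{i,j_i}.
\]
Averaging over $\mathbf j$ yields $W(\mu^\omega,\nu^\omega)^p\leq3^{k-1}Mr^p/K$. \hfill$\diamondsuit$

\smallskip
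Let $\omega(i,j)$ be the direction given by $u_j$ in the $i$th plane, and put $G:=\sum_{i,j}D_{\omega(i,j)}^p$.

\smallskip\noindent\textbf{Claim 3.} $\frac1K\sum_{\mathbf j}1_{T_{\mathbf j}}\lesssim rM^{2p+2}\,G$.

\noindent\emph{Proof of Claim 3.}
By \eqref{exposed}, the function $\langle x_i,u_j\rangle-1$ maps $S$ into
\[
 Y:=(-\infty,-3M^{-2}]\cup(r\Z\cap[0,\xi]).
\]
If $\langle x_i,u_j\rangle-1\geq2\xi$ for some $i$ and $j$, then $G(x)\geq\xi^p$. By Claim 1, the left side is at most $2/Q\lesssim r/\xi$, and the inequality follows at $x$.

Suppose now that $\langle x_i,u_j\rangle-1<2\xi$ for all $i$ and $j$, and that $x\in T_{\mathbf j}$. The numbers $z_i:=\langle x_i,u_{j_i}\rangle-1$ have positive sum, so each exceeds $-2M^{-2}$. Their sum is at distance at least $r/3$ from $r\Z$. Hence some $z_i$ is at distance at least $r/(3k)$ from $Y$, and $G(x)\gtrsim r^p$.

Moreover, $|x_i|\cos(\pi/M)<1+2M^{-2}$. Together with $z_i>-2M^{-2}$, this shows that the angle between $x_i$ and $u_{j_i}$ is $\lesssim1/M$. So $x$ lies in $\lesssim1$ slabs. The left side is then $\lesssim1/K=r\cdot r^p$, and the inequality holds again. \hfill$\diamondsuit$

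\smallskip
By \eqref{exposed}, $L_{\mathbf j}<0$ on the supports of $\mu_{\mathbf j'}$ and $\nu_{\mathbf j'}$ for all $\mathbf j'\neq\mathbf j$. On the piece indexed by $(\mathbf j,\epsilon)$, we have $L_{\mathbf j}=t_{\mathbf j}+r\sum_i\epsilon_i$. So the $K$ slabs $T_{\mathbf j}$ define crossed pairs with $m=2^{1-k}/K$ and $a\gtrsim r$.

Along a curve of length $\ell$, Lemma \ref{detect} gives $\int G\,d\rho_u\leq kM\ell^p$. By Claim 3 we may apply Lemma \ref{flux}(b) with $\tau=C\ell^prM^{2p+3}$. Put $\eta:=(p+1)/k$, so that $M=r^{-\eta}$, and recall that $K=r^{-p-1}$. We obtain
\[
 \lm_{p,\infty}(\mu,\nu)^p\gtrsim\frac rK\,(rM^{2p+3})^{-1/p'}\geq r^{p+1+1/p+(2p+3)\eta},
\]
while Claim 2 reads $\mk_{p,\infty}(\mu,\nu)^p\lesssim r^{2p+1-\eta}$. Therefore
\[
 \alpha(p,\infty,n)\leq\frac{p+1+1/p+(2p+3)\eta}{2p+1-\eta}\leq\alpha_p+\frac{C_p}n. \qedhere
\]
\end{proof}

In the last example, mass in the gap is exposed by a polynomial that vanishes on the support.

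\begin{proof}[Proof of Main Theorem \eqref{sharp} for $q<\infty$]
The bound involving $(2p-1)/p^2$ is \eqref{first}. For the other, write $x=(x_1,x_2,z)$ and $\omega=(\omega_1,\omega_2,\omega'')$ with $z,\omega''\in\R^{n-2}$. Fix an integer $J$ with $(J-1)q>n-2$.

Parametrize the hyperbola $\Gamma:=\{x_2^2-x_1^2=1\}$ by $\frac12(t-t^{-1},t+t^{-1})$, $t\neq0$. Polynomials on $\Gamma$ become Laurent polynomials in $t$, so none of them equals $1_{\{x_2>0\}}$ on $\Gamma$. Consequently there is a finitely supported signed measure $\eta=\eta_+-\eta_-$ on $\Gamma$ that annihilates all polynomials of degree less than $J$ and has $\eta(\{x_2>0\})\neq0$. We normalize it so that $\eta_\pm$ are probability measures. Let $\eta_\pm^s$ be their dilations by a small factor $s$.

Let $\zeta$ be the probability measure on $\R^{n-2}$ with density proportional to $(1-|z|^2)_+^{pJ}$. Its one-dimensional marginals have density $\psi(t)=c(1-t^2)_+^N$ with $N\geq pJ$, so $|\psi^{(J-1)}|\lesssim\psi^{1/p'}$. Set
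\[
 \mu:=(\tfrac34\eta_+^s+\tfrac14\eta_-^s)\otimes\zeta,\qquad \nu:=(\tfrac14\eta_+^s+\tfrac34\eta_-^s)\otimes\zeta.
\]

We always have $W(\mu^\omega,\nu^\omega)\lesssim s$. Suppose that $w:=|\omega''|\geq Cs$ with $C$ large. Let $c_i$ be the weights of $\eta$, and let $t_i$ be the projections of the dilated atoms, so that $|t_i|\lesssim s$. Both $\mu^\omega$ and $\nu^\omega$ dominate $g\,dt$, where
\[
 g(t):=\frac1{4w}\sum_i|c_i|\,\psi\Bigl(\frac{t-t_i}w\Bigr).
\]
Since $\sum_ic_it_i^j=0$ for $j<J$, Taylor's formula gives
\[
 |f_\omega(t)|\lesssim\Bigl(\frac sw\Bigr)^J\sup_v\psi\Bigl(\frac{t-v}w\Bigr)^{1/p'}\lesssim\Bigl(\frac sw\Bigr)^J(wg(t))^{1/p'},
\]
where $v$ ranges over the convex hull of the $t_i$. For the last step, note that $wg(t)\gtrsim1$ if $t$ is in this hull, and that otherwise the supremum is attained at one of its endpoints.

The support of $f_\omega$ lies in an interval of length $3w$. So Lemma \ref{conduct} gives $W(\mu^\omega,\nu^\omega)\lesssim w(s/w)^J$. Since $\sigma(\{|\omega''|\leq w\})\lesssim w^{n-2}$, our choice of $J$ yields
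\[
 \mk_{p,q}(\mu,\nu)\lesssim s^{1+(n-2)/q}.
\]

Next, let $\chi:\R^n\to[0,1]$ be smooth, equal to $1$ on $2B$ and supported in $3B$. Put
\[
 \Phi:=\chi\cdot(x_2^2-x_1^2-s^2)^2+1-\chi.
\]
Then $\Phi\geq0$, and $\Phi$ vanishes on the support of $\mu$. The Fourier transform of $\Phi-1$ at $v$ is $\lesssim(1+|v|)^{-n-2}$ in absolute value, uniformly in $s$. For a curve $\rho$ from $\mu$ to $\nu$ of length $\ell$, the characteristic functions satisfy $|\hat\rho_u(t\omega)-\hat\mu(t\omega)|\leq|t|\,W(\rho_u^\omega,\mu^\omega)$. Fourier inversion in polar coordinates therefore gives
\[
 \int\Phi\,d\rho_u\lesssim\mk_{p,1}(\mu,\rho_u)\leq\ell.
\]

Let $U:=(-s/10,s/10)$, and let $\Omega$ be the set of directions with $\omega_2>0$, $|\omega_1|\leq1/100$ and $|\omega''|\leq s/100$. Then $\sigma(\Omega)\gtrsim s^{n-2}$. For $\omega\in\Omega$ and $x$ in the support of $\mu$, the number $\langle x,\omega\rangle$ has the sign of $x_2$ and modulus at least $s/2$. So $(\omega,U)$ is crossed, with $m\gtrsim1$ and $a=s/5$.

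If $\langle x,\omega\rangle\in U$ and $x\in3B$, then $|x_2|\leq(s+|x_1|)/4$, whence $x_2^2-x_1^2-s^2\leq-s^2/2$. Thus $\Phi\geq s^4/4$ on the whole slab $\{\langle x,\omega\rangle\in U\}$, and $\rho_u^\omega(U)\lesssim\ell/s^4$. Lemma \ref{flux}(a) now gives
\[
 \ell^{1+1/p'}\gtrsim s^{1+(n-2)/q+4/p'}.
\]
Since $1+1/p'=(2p-1)/p$, we conclude that
\[
 \alpha(p,q,n)\leq\frac p{2p-1}\Bigl(1+\frac{4q}{p'(n-2+q)}\Bigr). \qedhere
\]
\end{proof}

\end{document}
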